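\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!60!black,citecolor=blue!60!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\newtheorem{fact}{Fact}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\MIS}{\textsc{MIS}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\QP}{\mathsf{QP}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Independent Set is Hard on a $(\tw,\omega)$-Bounded Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
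A hereditary graph class is $(\tw,\omega)$-bounded if the treewidth of its graphs is at most a function of their clique number.
Dallard, Milani\v{c}, and \v{S}torgel asked whether \textsc{Max Weight Independent Set} is polynomial-time solvable on every such class.
We show that the answer is negative, even without weights and even for quasi-polynomial time, unless $\NP \subseteq \QP$.
The same hardness holds on a weakly sparse class that excludes a wall and a biclique as induced minors, which answers a question of Bonnet and Chang.
Our reductions take quasi-polynomial time, and known subexponential algorithms indicate that this is unavoidable.

We adapt the layered wheel of Alecu, Bonnet, Bureo Villafana, and Trotignon so that its layers carry a truth assignment.
Its main feature survives: in our $(\tw,\omega)$-bounded class, excluding any one chordal graph bounds the tree-independence number, and hence makes the problem easy.
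\end{abstract}

\section{Introduction}

Large cliques are the simplest reason for a graph to have large treewidth.
They are also harmless for \textsc{Max Independent Set} (\MIS), since a solution meets a clique at most once.
One may thus expect \MIS{} to be easy whenever cliques are the \emph{only} reason for large treewidth.
Formally, a hereditary class $\mathcal C$ is \emph{$(\tw,\omega)$-bounded} if there is a function $f$ such that $\tw(G) \leq f(\omega(G))$ for every $G \in \mathcal C$, where $\omega(G)$ is the clique number.\footnote{Section~\ref{sec:prelim} contains the definitions that are omitted here.}
The following question is one of the main motivations of the series ``\emph{Treewidth versus clique number}''.

\begin{question}[Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS1,DMS2}]\label{q:dms}
Can \textsc{Max Weight Independent Set} be solved in polynomial time on every $(\tw,\omega)$-bounded class?
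\end{question}

So far the evidence has been positive.
The problem is polynomial-time solvable on classes of bounded tree-independence number~\cite{Yolov,DMS2}, and these include all the $(\tw,\omega)$-bounded classes defined by finitely many forbidden induced subgraphs~\cite{HS}.
Chudnovsky and Trotignon~\cite{CT} built $(\tw,\omega)$-bounded classes of unbounded tree-independence number, but observed that the problem is polynomial-time solvable there too, and repeated Question~\ref{q:dms}; see also~\cite{HMV}.
When $f$ is a polynomial, a quasi-polynomial algorithm follows from a theorem of Chudnovsky, E~S, and Lokshtanov~\cite{CEL}.

We give a negative answer.
Say that \MIS{} is \emph{quasi-NP-hard} on $\mathcal C$ if \textsc{3-SAT} reduces in quasi-polynomial time to \MIS{} on graphs of $\mathcal C$.
In that case there is no polynomial, or even quasi-polynomial, algorithm for \MIS{} on $\mathcal C$, unless $\NP \subseteq \QP$.

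\begin{theorem}\label{thm:main}
There is a hereditary class $\mathcal C_\infty$ such that $\tw(G) \leq 2^{O(\omega(G))}$ for every $G \in \mathcal C_\infty$, and \MIS{} is quasi-NP-hard on $\mathcal C_\infty$.
\end{theorem}

Complete graphs play no special role in Theorem~\ref{thm:main}.
The hardness disappears as soon as any chordal graph is excluded.

\begin{theorem}\label{thm:chordal}
For every chordal graph $H$, the $H$-free graphs of $\mathcal C_\infty$ have tree-independence number $2^{O(|V(H)|)}$.
\end{theorem}

Alecu, Bonnet, Bureo Villafana, and Trotignon~\cite{ABBT} proved that, for every $t$, some hereditary class of unbounded treewidth drops to bounded treewidth when any one graph of treewidth at most $t$ is excluded.
Our construction shows that such a class can even be hard for \MIS.

\begin{theorem}\label{thm:sparse}
For every positive integer $t$, there is a hereditary weakly sparse class $\mathcal C_t$ on which \MIS{} is quasi-NP-hard, and such that for every graph $H$ of treewidth at most $t$, the $H$-free graphs of $\mathcal C_t$ have bounded treewidth.
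\end{theorem}

This settles a second question.
Bonnet and Chang~\cite{BC} recently showed that \MIS{} is NP-hard on graphs that exclude the $5 \times 5$ grid as an induced minor.
Their instances contain large bicliques, as do the later ones of~\cite{CMPR}.
For weakly sparse classes they obtained the hardness of \textsc{3-Coloring} and \textsc{Feedback Vertex Set}, and left \MIS{} open.

\begin{question}[Bonnet and Chang~\cite{BC}]\label{q:bc}
Does \MIS{} have a polynomial or quasi-polynomial algorithm on every weakly sparse class that excludes a planar induced minor?
\end{question}

\begin{corollary}\label{cor:minor}
There is an integer $r$ such that \MIS{} is quasi-NP-hard on a weakly sparse class that excludes both $K_{r,r}$ and the $r \times r$ wall as induced minors.
\end{corollary}

Our answers assume $\NP \not\subseteq \QP$, rather than $\mathsf P \neq \NP$, and there is a good reason for that.
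The induced minors of a $(\tw,\omega)$-bounded class again form a $(\tw,\omega)$-bounded class~\cite[Theorem 3.4]{HMTV}, so they exclude some biclique and some wall.
On any class that excludes a biclique and a wall as induced minors, Chudnovsky, Codsi, E~S, and Lokshtanov~\cite{CCEL} solve \MIS{} in time $2^{2^{O((\log n)^{1-\varepsilon})}}$, for some $\varepsilon>0$.
Hence \MIS{} is not NP-hard on any class as in Theorem~\ref{thm:main} or Corollary~\ref{cor:minor}, unless every problem of $\NP$ can be solved in time $2^{n^{o(1)}}$.
Our lower bound has the same shape as their upper bound.

\begin{theorem}\label{thm:eth}
There is a $\delta>0$ such that, under the Exponential-Time Hypothesis, \MIS{} cannot be solved in time $O\big(2^{2^{\delta\sqrt{\log n}}}\big)$ on $\mathcal C_\infty$, nor on any $\mathcal C_t$.
\end{theorem}

\subsection{A layered wheel that carries information}

Layered wheels were introduced by Sintiari and Trotignon~\cite{ST}.
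They consist of paths, the \emph{layers}, arranged along a rooted tree, with additional edges between ancestors and descendants.
In the wheel of~\cite{ABBT}, every node has a child for each possible way of being attached to a few of its ancestors.
If a vertex set $X$ meets every branch below some node many times, then a prescribed graph $H$ can be built inside $X$, one vertex at a time.
So if $X$ is $H$-free, some branch meets $X$ in few vertices, and this branch separates the left part of $X$ from its right part.
This is called the \emph{bounded-branch property} in~\cite{ABBT}.
For complete graphs $H$, the argument goes back to~\cite{CT}.
We use the same mechanism to decompose $H$-free sets, but three obstacles stand between it and a hardness proof.

First, the wheel of~\cite{ABBT} needs exponentially many vertices to reach $k$ layers, so one cannot afford a layer for each variable.
Our basic gadget, the \emph{block}, handles its $k$ layers in successive \emph{stages}, and only calls blocks with half as many layers.
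Its size is $2^{O(\log^2 k)}$.

Second, the vertices that have descendants, which we call \emph{hubs}, are adjacent to vertices of the lower layers.
Putting a hub in the independent set destroys the information that these layers carry.
We therefore give the lower layers two parallel \emph{routes} through each stage.
The hubs attached to a route are only selected when the other route is in use.
This can be seen as a sparse substitute for the two sides of a column in~\cite{BC}, which are complete to each other.

Third, the two routes open a new way around the separators: a path could climb from one route to an upper layer without constraining the other route.
We prevent this by placing \emph{guards} on the first route.
The guards are themselves hubs, attached to the second route.

The rest of the reduction is standard.
As in the work of Lokshtanov, Marx, and Saurabh~\cite{LMS}, the value of a variable may change once along its layer, and the list of clauses is repeated to absorb these changes.

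\subsection{Related work and further directions}

\textbf{Polynomial binding functions.}
By~\cite{CEL}, the bound $2^{O(\omega)}$ in Theorem~\ref{thm:main} cannot be replaced by a polynomial, unless $\NP \subseteq \QP$.
In our proof the exponential comes from the recursion branching into both routes and both halves of the layers.
Polynomial time remains possible in the following case.

\begin{problem}
Is \MIS{} polynomial-time solvable on every hereditary class with treewidth at most polynomial in the clique number?
\end{problem}

\noindent\textbf{Weakly sparse classes.}
A quasi-polynomial algorithm on the classes of Corollary~\ref{cor:minor} was one of the hoped-for outcomes of the line of work in~\cite{CCFL,CCEL}.
We rule it out unless $\NP\subseteq\QP$.
If large bicliques are allowed as induced minors, the algorithm of~\cite{CCEL} no longer applies, and a stronger answer to Question~\ref{q:bc} is conceivable.

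\begin{problem}
Is \MIS{} NP-hard, under polynomial-time reductions, on some weakly sparse class that excludes a planar induced minor?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]$ for $\{i,\ldots,j\}$ and $[j]$ for $[1,j]$.
Logarithms are in base~2.
\emph{Quasi-polynomial} means at most $2^{(\log n)^{O(1)}}$, and $\QP$ is the class of problems solvable within such time.
The \emph{Exponential-Time Hypothesis} (ETH)~\cite{IP} implies that \textsc{3-SAT} with $k$ variables cannot be solved in time $2^{o(k)}$.

\subsection{Graph classes and tree-decompositions}

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$.
A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{weakly sparse} if some biclique $K_{r,r}$ is not a subgraph of any of its graphs.
An \emph{induced minor} is obtained by deleting vertices and contracting edges.
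The \emph{$r \times r$ wall} is the $r \times r$ hexagonal grid; it is planar.

A \emph{tree-decomposition} of $G$ is a tree with a \emph{bag} of vertices of $G$ at each node, such that every edge lies in some bag, and the nodes whose bags contain any given vertex form a non-empty subtree.
The \emph{treewidth} $\tw(G)$ is the least $w$ such that $G$ has a tree-decomposition with bags of size at most $w+1$.
The \emph{tree-independence number} is the least $w$ such that $G$ has a tree-decomposition in which no bag contains an independent set of size $w+1$.

The next result is only needed for Corollary~\ref{cor:minor}.
It combines~\cite[Lemma 3.6]{AAKST}, for walls, with the main theorem of~\cite{CHS}, for bicliques, and is used in the same way in~\cite{ABBT}.

\begin{theorem}[\cite{AAKST,CHS}]\label{thm:K4}
For every $w$ there is an $r$ such that every graph with $K_{r,r}$ or the $r \times r$ wall as an induced minor has a $K_4$-free induced subgraph of treewidth at least $w$.
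\end{theorem}

\subsection{Chordal graphs}

A graph is \emph{chordal} if it has no induced cycle of length at least~4.
A graph has treewidth at most $t$ if and only if it is a spanning subgraph of a chordal graph of clique number at most $t+1$.
We recall another standard fact.

\begin{fact}\label{fact:chordal}
In a chordal graph, let $S$ be a clique and let $W$ be a non-empty connected set disjoint from $S$.
If every vertex of $S$ has a neighbor in $W$, then some vertex of $W$ is adjacent to all of $S$.
\end{fact}

\begin{proof}
Take $d \in W$ with the most neighbors in $S$, and suppose that it misses $s \in S$.
Consider a shortest path from $d$ to $s$ in $W \cup \{s\}$, and let $d's$ be its last edge.
Each neighbor $s' \in S$ of $d$ closes this path into a cycle.
By chordality, $d's$ forms a triangle with a third vertex of the cycle, which can only be $s'$.
So $d'$ has more neighbors in $S$ than $d$, a contradiction.
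\end{proof}

\section{The construction}\label{sec:construction}

From now on, $t$ is a positive integer or $\infty$.
Let $\mathcal H_t$ be the class of graphs of treewidth at most $t$ if $t$ is finite, and the class of chordal graphs if $t=\infty$.

\medskip
\textbf{Cells and gadgets.}
A \emph{cell} is a triangle $x=\{x^-,x^+,x^\circ\}$, and $x^\circ$ is its \emph{idle} vertex.
Every cell has an \emph{activator}, which is a vertex outside the cell that is made adjacent to $x^\circ$.
To \emph{link} a cell $x$ to a cell $y$ is to add the edge $x^+y^-$, called a \emph{link}.

A \emph{gadget} is a graph whose vertex set is partitioned into cells.
It comes with an interval of integers, whose elements are its \emph{layers}, and with an \emph{input} cell $\inp_j$ and an \emph{output} cell $\out_j$ for each layer $j$.
To link a gadget to another one is to link, on every common layer, the output of the first to the input of the second.
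A \emph{chain} is a sequence of gadgets with the same layers, each linked to the next.
It is a gadget, with the inputs of its first member and the outputs of its last.
A \emph{column} is a gadget with one cell per layer, serving as both input and output, and no edges between its cells.

\medskip
\textbf{Contexts.}
A \emph{context} is a pair $(K,A)$ of vertex sets with $A \subseteq K$, such that $|K| \leq t$ if $t$ is finite, and $A=K$ if $t=\infty$.
One should think of $K$ as the ancestors that are remembered, and of $A$ as those to which new hubs are adjacent.
The sets $A$ and $K \setminus A$ correspond to the black and red edges of~\cite{ABBT}.

\medskip
\textbf{Blocks, bundles, and zones.}
We define by induction two kinds of gadgets, \emph{blocks} and \emph{bundles}.
Both are specified by an interval $J$ of layers, a context $(K,A)$, and an \emph{activator}~$a$.
The vertices of $K \cup \{a\}$ lie outside the gadget.

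If $|J|=1$, the block and the bundle are both a single cell with activator $a$.
If $|J| \geq 2$, the bundle is the disjoint union of a block on the first $\lceil |J|/2 \rceil$ layers and a block on the other layers, both with context $(K,A)$ and activator $a$.

It remains to define the block $B$ when $J=[k]$ with $k \geq 2$; other intervals are handled by translation.
Some vertices of $B$ will be called its \emph{hubs}.
The \emph{zone} of a hub $h$, with given layers and activator, is a chain of bundles having these layers and this activator.
It contains one bundle for each context $(K',A')$ with $K' \subseteq K \cup \{h\}$, in any order.
In particular it is not empty.

The block $B$ has distinct input and output cells $\inp_j,\out_j$ for $j \in [k]$, all with activator $a$.
Its \emph{backbone} consists of bundles
\[Q_k,\ \ldots,\ Q_2,\ Q_1=P_1,\ P_2,\ \ldots,\ P_k,\]
where $Q_i$ and $P_i$ have layers $[i,k]$, context $(\emptyset,\emptyset)$, and activator $a$.
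We link $\inp_i$ to the input of $Q_i$ on layer $i$ for each $i\in[k]$, and $Q_{i+1}$ to $Q_i$ for each $i \in [k-1]$.
We link the output of $P_k$ to $\out_k$.
For each $i \in [k-1]$, we then add \emph{stage $i$} as follows; see Figure~\ref{fig:stage}.

\medskip
\begin{compactitem}
\item Add two cells $x_i$ and $y_i$ with activator $a$.
Link the output of $P_i$ on layer $i$ to $x_i$, and link $x_i$ to both $y_i$ and $\out_i$.
\item Add two columns of \emph{guards}, $(g_{i,j})_{j \in [i+1,k]}$ and $(\bar g_{i,j})_{j \in [i+1,k]}$, with activator $x_i^-$.
\item The hubs of the stage are the \emph{pivot} $x_i^+$ and the \emph{sentinels}, which we order as
\[g_{i,i+1}^-,\ \ldots,\ g_{i,k}^-,\quad x_i^-,\ y_i^-,\quad \bar g_{i,i+1}^+,\ \ldots,\ \bar g_{i,k}^+.\]
Make every hub adjacent to every vertex of $A$.
\item The \emph{route} $\Gamma_i^+$ is the chain of the zones of the sentinels, in the above order.
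These zones have layers $[i+1,k]$ and activator $y_i^+$.
\item The \emph{route} $\Gamma_i^-$ is the chain made of the column $(g_{i,j})_j$, the zone of the pivot, and the column $(\bar g_{i,j})_j$.
This zone has layers $[i+1,k]$ and activator $x_i^-$.
\item Link $P_i$ to both routes, and both routes to $P_{i+1}$.
\end{compactitem}
\medskip

The \emph{own cells} of $B$ are its inputs, its outputs, the cells $x_i,y_i$, and the guards.
The \emph{bundles of $B$} are those in its backbone and in the zones of its hubs.
The blocks that form these bundles are the \emph{children} of $B$.
They have at most $\lceil k/2 \rceil<k$ layers, so the induction is well founded.
The set $V(B)$ includes the vertices of all the descendants of $B$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  box/.style={draw,minimum height=7mm,inner sep=4pt,font=\small},
  cell/.style={draw,circle,inner sep=1pt,minimum size=8mm,font=\small}]
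\node[box,minimum height=30mm,minimum width=10mm] (P) at (0,0) {$P_i$};
\node[box,minimum height=30mm,minimum width=10mm] (PP) at (13,0) {$P_{i+1}$};
\node[box] (a1) at (2.6,1) {zones of $g_{i,j}^-$};
\node[box] (a2) at (6.5,1) {zones of $x_i^-,y_i^-$};
\node[box] (a3) at (10.4,1) {zones of $\bar g_{i,j}^+$};
\node[box] (b1) at (2.6,-1) {guards $g_{i,j}$};
\node[box] (b2) at (6.5,-1) {zone of $x_i^+$};
\node[box] (b3) at (10.4,-1) {guards $\bar g_{i,j}$};
\node[cell] (x) at (4.4,3) {$x_i$};
\node[cell] (y) at (6.5,2.3) {$y_i$};
\node[cell] (o) at (13,3) {$\out_i$};
\draw[->,very thick] (P.east |- a1) -- (a1);
\draw[->,very thick] (a1) -- (a2);
\draw[->,very thick] (a2) -- (a3);
\draw[->,very thick] (a3) -- (PP.west |- a3);
\draw[->,very thick] (P.east |- b1) -- (b1);
\draw[->,very thick] (b1) -- (b2);
\draw[->,very thick] (b2) -- (b3);
\draw[->,very thick] (b3) -- (PP.west |- b3);
\draw[->] (P.north) |- (x);
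\draw[->] (x) -- (y);
\draw[->] (x) -- (o);
\draw[->,dashed] (b1) -- (a1);
\draw[->,dashed] (b3) -- (a3);
\draw[->,dashed] (x) -- (a2);
\draw[->,dashed] (y) -- (a2);
\draw[->,dashed] (x) to[out=-90,in=160] (b2);
\node at (8.6,1.5) {$\Gamma_i^+$};
\node at (8.6,-1.45) {$\Gamma_i^-$};
\end{tikzpicture}
\caption{Stage $i$ of a block. Thin arrows are single links, and thick arrows are links on all the layers in $[i+1,k]$. Dashed arrows lead from hubs to their zones.}
\label{fig:stage}
\end{figure}

\medskip
\textbf{The graphs $G_t(\varphi)$ and the class $\mathcal C_t$.}
Let $\varphi$ be a 3-CNF formula with $k \geq 2$ variables and $m\geq 1$ clauses.
Write its list of clauses $k+1$ times in a row, to obtain a sequence of $M:=(k+1)m$ clauses divided into $k+1$ \emph{rounds}.
Take a vertex $a_0$, and blocks $B_0,\ldots,B_M$ with layers $[k]$, context $(\emptyset,\emptyset)$, and activator $a_0$.
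For each $r \in [M]$, add a column $(e_{r,j})_{j\in[k]}$ with activator $a_0$, link $B_{r-1}$ to it, and link it to $B_r$.
Also add a clique $F_r$ with one vertex for each literal of the $r$th clause.
The vertex of a literal on variable $j$ is adjacent to $e_{r,j}^-$ if the literal is positive, and to $e_{r,j}^+$ if it is negative.

The resulting graph is $G_t(\varphi)$.
The class $\mathcal C_t$ consists of all the induced subgraphs of all the graphs $G_t(\varphi)$.
We start with some simple properties.

\begin{observation}\label{obs:interface}
Let $B$ be a block of $G_t(\varphi)$ with context $(K,A)$ and activator $a$.
An edge with exactly one endpoint in $V(B)$ is
\begin{compactitem}
\item a link whose endpoint in $V(B)$ is some $\inp_j^-$ or $\out_j^+$, or
\item an edge from an idle vertex to $a$, or
\item an edge from a hub, of $B$ or of a descendant of $B$, to $K$.
\end{compactitem}
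In particular, a hub in $V(B)$ has all its neighbors in $V(B) \cup K$.
The neighbors outside $V(B)$ of a hub of $B$ itself are exactly the vertices of $A$.
If $t=\infty$, then $K$ is a clique.
\end{observation}

\begin{proof}
A child of $B$ has its activator in $V(B) \cup \{a\}$, and its context within $K \cup \{h\}$ for some hub $h$ of $B$.
The list of edges follows by induction.
Hubs are not idle and do not belong to the input or output cells of $B$, which gives the next two claims.
If $t=\infty$ and $K$ is a clique, then so is $K \cup \{h\}$, since $A=K$.
\end{proof}

\begin{observation}\label{obs:size}
The graph $G_t(\varphi)$ has $m \cdot 2^{O(\log^2 k)}$ vertices and can be built in time polynomial in this number.
The constants do not depend on $t$.
\end{observation}

\begin{proof}
A block at depth $d$ below some $B_r$ has at most $\lceil k/2^d \rceil$ layers, and its set $K$ has size at most $d$.
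So the depth is at most $\lceil \log k \rceil$, and a zone has at most $3^{\lceil \log k \rceil}=O(k^2)$ bundles.
A block has $O(k^2)$ own cells and hubs, and therefore $O(k^4)$ children.
\end{proof}

\begin{observation}\label{obs:sparse}
If $t$ is finite, then $\mathcal C_t$ is weakly sparse.
\end{observation}

\begin{proof}
Orient the edges from each hub to its set $A$, from each idle vertex to its activator, and from each $F_r$ to the columns.
Orient each link $x^+y^-$ towards $x^+$, and the edges inside cells and inside the $F_r$ arbitrarily.
At most two cells are linked to any given cell, so all outdegrees are at most $t+4$.
Thus every subgraph has average degree at most $2t+8$.
\end{proof}

The next two lemmas describe how independent sets travel through a block.
Given a vertex set $I$, say that a gadget \emph{transmits} if, on every layer $j$, $\inp_j^- \notin I$ implies $\out_j^+ \in I$.

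\begin{lemma}\label{lem:sound}
Let $I$ be an independent set that meets every cell of a block $B$ and contains the activator of $B$.
Then $B$ transmits.
\end{lemma}

\begin{proof}
We use induction on the number of layers.
A cell whose activator is in $I$ has its idle vertex outside $I$, so it transmits.
This covers the base case.
Moreover, if $x$ is linked to $y$ and $x^+ \in I$, then $y^- \notin I$.
Hence a chain of transmitting gadgets transmits.

Let $B$ have layers $[k]$ with $k \geq 2$.
Its backbone bundles transmit by induction, and so do its cells $\inp_j,\out_j,x_j,y_j$.
In stage $i$, either $x_i^- \in I$, or $x_i^+ \in I$ and then $y_i^+ \in I$.
By induction, $\Gamma_i^-$ transmits in the first case, and $\Gamma_i^+$ in the second.
Now suppose that $\inp_j^- \notin I$.
Follow layer $j$ from $\inp_j$ through $Q_j,\ldots,Q_1$, then through $P_2,\ldots,P_j$ using a transmitting route in each stage, and then through $x_j$ if $j<k$.
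This gives $\out_j^+ \in I$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $B$ be a block with layers $J$ and activator $a$, and let $\sigma \colon J \to \{-,+\}$.
There is an independent set $I \subseteq V(B)$ that meets every cell of $B$, contains $\inp_j^{\sigma(j)}$ and $\out_j^{\sigma(j)}$ for every $j\in J$, and contains no idle vertex of a cell with activator $a$.
\end{lemma}

\begin{proof}
Again we use induction, the case of one layer being clear.
Select the vertex of sign $\sigma(j)$ in each of $\inp_j,\out_j,x_j,y_j$.
In the backbone bundles, use the sets given by induction for the restrictions of $\sigma$.
In stage $i$, do the same in the bundles of $\Gamma_i^{\sigma(i)}$, and if $\sigma(i)=-$, select the vertex of sign $\sigma(j)$ in $g_{i,j}$ and $\bar g_{i,j}$.
In the other route, which we call \emph{unused}, select the idle vertex of every cell, at every depth.

Only independence has to be checked.
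No link has both endpoints selected, since on each layer $j$ all the non-idle vertices selected in own cells, and in the inputs and outputs of children, have sign $\sigma(j)$.
Consider a selected idle vertex.
If it lies in a child treated by induction, then its activator lies in that child, and is not selected.
Otherwise it lies in an unused route.
Its activator is then a non-idle vertex of that route, or $x_i^-$ with $\sigma(i)=+$, or $y_i^+$ with $\sigma(i)=-$.
None of these is selected.

There remain the edges between a hub of $B$ and the hubs in its zone.
If $\sigma(i)=+$, the only selected hub of stage $i$ is the pivot, whose zone is in $\Gamma_i^-$.
If $\sigma(i)=-$, only sentinels are selected, and their zones are in $\Gamma_i^+$.
In both cases the zone lies in the unused route, where no hub is selected.
\end{proof}

The cells, the sets $F_r$, and $\{a_0\}$ partition $V(G_t(\varphi))$ into cliques.
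Let $\theta$ be the number of these cliques.

\begin{lemma}\label{lem:reduction}
The graph $G_t(\varphi)$ has an independent set of size $\theta$ if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\sigma$ be a satisfying assignment, with $+$ standing for true.
Take $a_0$, the sets given by Lemma~\ref{lem:complete} in $B_0,\ldots,B_M$, all the vertices $e_{r,j}^{\sigma(j)}$, and a true literal in each $F_r$.
This is an independent set of size $\theta$.

Conversely, an independent set $I$ of size $\theta$ meets every clique of the partition.
It contains $a_0$, and so it contains $e_{r,j}^-$ or $e_{r,j}^+$ for all $r$ and $j$.
Thus each column $r$ defines a truth assignment.
By Lemma~\ref{lem:sound}, if $e_{r,j}^+ \in I$ and $r<M$, then $e_{r+1,j}^+ \in I$.
So each of the $k$ variables changes its value at most once, and the assignment is constant throughout one of the $k+1$ rounds.
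The vertices of $I$ in the cliques $F_r$ of this round show that it satisfies every clause.
\end{proof}

\section{Cuts and the bounded-branch property}\label{sec:cuts}

Fix $G:=G_t(\varphi)$ and a set $X \subseteq V(G)$.
For a block or bundle $B$, let $X_B:=X \cap V(B)$.
A \emph{cut} of $B$ is a partition $(L,C,R)$ of $X_B$, with parts possibly empty, such that there is no edge between $L$ and $R$, and $\inp_j^- \notin R$ and $\out_j^+ \notin L$ for every layer $j$.
Cuts take the place of the downward paths of~\cite{ABBT}.

Stage $i$ of a block is \emph{loaded} if $X$ contains its pivot and at least one of its sentinels.
If it is not loaded, we set
\[E_i:=\begin{cases}
\out_i & \text{if } x_i^+ \notin X,\\
\out_i \cup \{x_i^+,x_i^\circ\} \cup \{v \in V(\Gamma_i^-) : v \text{ is not a sentinel of stage } i\} & \text{if } x_i^+ \in X.
\end{cases}\]
The purpose of the guards is the following observation, by which such a stage cuts layer $i$ for free.

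\begin{observation}\label{obs:free}
If stage $i$ of a block $B$ is not loaded, then there is no edge between $X \cap E_i$ and $X_B \setminus E_i$.
\end{observation}

\begin{proof}
The only neighbor of the cell $\out_i$ in the rest of $V(B)$ is $x_i^+$, which settles the case $x_i^+ \notin X$.
If $x_i^+ \in X$, then no sentinel of the stage is in $X$.
So it suffices to see that every neighbor of $E_i$ in $V(B) \setminus E_i$ is such a sentinel.
For $x_i^+$ and $x_i^\circ$, these neighbors are among $x_i^-$ and $y_i^-$.
The links into and out of $\Gamma_i^-$ are incident with the sentinels $g_{i,j}^-$ and $\bar g_{i,j}^+$.
The guards and the zone of the pivot have activator $x_i^-$.
Finally, the contexts in this zone contain no vertex of $V(B)$ other than $x_i^+$.
\end{proof}

We now define, by induction, a \emph{canonical cut} $(L(B),C(B),R(B))$ of every block and bundle~$B$.
The \emph{order} of $B$ is $|C(B)|$.
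We only specify $C(B)$ and $R(B)$; the set $L(B)$ is the rest of $X_B$.
For a single cell $x$, take $C(B):=X \cap \{x^-\}$ and $R(B):=X \cap \{x^+,x^\circ\}$.
For a bundle, take the unions of the corresponding sets of its blocks.
Now let $B$ be a block with layers $[k]$, where $k \geq 2$.

\medskip
\emph{Case 1: no stage is loaded.}
Take $C(B):=X \cap \{\out_k^-\}$ and
\[R(B):=X \cap (E_1 \cup \cdots \cup E_{k-1} \cup \{\out_k^+,\out_k^\circ\}).\]

\emph{Case 2: stage $i$ is the first loaded stage.}
If $X$ contains some sentinel $g_{i,j}^-$, let $s$ be the last of these that is in $X$.
Otherwise, let $s$ be the first sentinel of stage $i$ that is in $X$.
Let $D^+$ be a bundle of minimum order in the zone of $s$, and $D^-$ a bundle of minimum order in the zone of the pivot $x_i^+$.
Take
\[C(B):=\big(X \cap (x_i \cup y_i \cup \{s\})\big) \cup C(D^+) \cup C(D^-).\]
Let $R(B)$ consist of the vertices of $X_B \setminus C(B)$ that lie in
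\begin{compactitem}
\item $E_1 \cup \cdots \cup E_{i-1}$ or an output cell of $B$,
\item $R(D^+)$ or the part of $\Gamma_i^+$ after $D^+$,
\item $R(D^-)$ or the part of $\Gamma_i^-$ after $D^-$, or
\item $P_{i'}$ or stage $i'$, for some $i'>i$.
\end{compactitem}

\begin{lemma}\label{lem:cut}
Canonical cuts are cuts.
\end{lemma}

\begin{proof}
This is clear for a single cell, and passes from blocks to bundles.
In both cases above, no input cell of $B$ meets $R(B)$ and no output cell meets $L(B)$.
Case 1 then follows from Observation~\ref{obs:free}.

In Case 2, call an edge between $L(B)$ and $R(B)$ \emph{crossing}.
By Observation~\ref{obs:free}, no crossing edge meets $E_1 \cup \cdots \cup E_{i-1}$.
Outside this set and $C(B)$, the vertices of $X$ in the input cells, in $Q_k,\ldots,Q_1,P_2,\ldots,P_i$, and in the stages before $i$ all belong to $L(B)$.
Those in $P_{i+1},\ldots,P_k$, in the later stages, and in the output cells all belong to $R(B)$.
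A crossing edge must therefore meet stage $i$.
It avoids $x_i \cup y_i$, so it does not lead to the activator of a route.

No edge inside a guard or a bundle is crossing; for $D^+$ and $D^-$ this holds by induction.
No link is crossing either.
Indeed, $X$ passes from $L(B)$ to $R(B)$ along each route only at $D^+$ or $D^-$, and a link enters this bundle outside $R(B)$ or leaves it outside $L(B)$.

We are left with the edges between a sentinel $g_{i,j}^-$ or $\bar g_{i,j}^+$ of $X \setminus \{s\}$ and its zone.
A sentinel $g_{i,j}^-$ of $X \setminus \{s\}$ is in $L(B)$, and precedes $s$ by the choice of $s$, so its zone comes before $D^+$.
A sentinel $\bar g_{i,j}^+$ of $X \setminus \{s\}$ is in $R(B)$, and follows $s$, so its zone comes after $D^+$.
\end{proof}

A hub $h$ is \emph{$q$-rich} if $h \in X$ and every bundle in the zone of $h$ contains a block of order more than $q$.

\begin{observation}\label{obs:rich}
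For every $q \geq 0$, every block of order more than $4q+7$ has a $q$-rich hub.
\end{observation}

\begin{proof}
The order is more than 1, so we are in Case 2.
Since $|x_i \cup y_i \cup \{s\}| \leq 7$, one of $D^+,D^-$ has order more than $2q$.
By minimality, so does every bundle of the same zone.
A bundle consists of at most two blocks, so $s$ or $x_i^+$ is $q$-rich.
\end{proof}

A rich hub lets us continue in whichever context we like.
This is what we need to adapt the central lemma of~\cite{ABBT}.

\begin{lemma}[Bounded-branch property]\label{lem:branch}
If $H \in \mathcal H_t$ and $G[X]$ is $H$-free, then every block has order at most $16^{|V(H)|+1}$.
\end{lemma}

\begin{proof}
If $t$ is finite, let $\widehat H$ be a chordal spanning supergraph of $H$ of clique number at most $t+1$.
If $t=\infty$, let $\widehat H:=H$.
Set $q_0:=0$ and $q_{p+1}:=4q_p+7$, so that $q_p<4^{p+1}$.
We prove the following statement by induction on $p$.

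\begin{quote}
Let $S,W \subseteq V(H)$ be disjoint, with $|W| \leq p$.
Suppose that $S$ is a clique of $\widehat H$, and that every component of $\widehat H[W]$ has neighborhood exactly $S$ in $\widehat H$.
Let $B$ be a block of order more than $q_{2p}$ with context $(K,A)$, and let $\psi \colon S \to K$ be a bijection.
Then $\psi$ extends to an injection that maps $W$ to hubs in $X_B$ and satisfies, for all $v \in W$ and $v' \in S \cup W$,
\[vv' \in E(H) \iff \psi(v)\psi(v') \in E(G).\]
\end{quote}

We may assume that $W \neq \emptyset$.
By Fact~\ref{fact:chordal}, some $d \in W$ is adjacent in $\widehat H$ to all of $S$.
Let $A_d:=\psi(N_H(d) \cap S)$.
The pair $(K,A_d)$ is a context: if $t$ is finite then $|K| \leq t$, and otherwise $A_d=K$.
By Observation~\ref{obs:rich}, $B$ has a $q_{2p-1}$-rich hub.
Its zone contains a block $B'$ with context $(K,A_d)$ and order more than $q_{2p-1}$.
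In turn, $B'$ has a $q_{2p-2}$-rich hub $h$.
Set $\psi(d):=h$.
By Observation~\ref{obs:interface}, the neighbors of $h$ in $K$ are exactly those in $A_d$, as required.

The neighborhood in $\widehat H$ of each component of $\widehat H[W \setminus \{d\}]$ is a subset $S'$ of the clique $S \cup \{d\}$.
For each $S'$ that arises, let $W_{S'}$ be the union of the components with neighborhood $S'$.
By Fact~\ref{fact:chordal}, $S'$ is contained in a strictly larger clique of $\widehat H$, so $|S'| \leq t$.
Thus $(\psi(S'),\psi(S'))$ is a context, and $\psi(S') \subseteq K \cup \{h\}$.
As $h$ is rich, its zone contains a block $B_{S'}$ with this context and order more than $q_{2p-2}$.
We extend $\psi$ to $W_{S'}$ by applying the induction hypothesis to $S'$, $W_{S'}$, and $B_{S'}$.

The blocks $B_{S'}$ lie in distinct bundles of the zone of $h$, so $\psi$ is injective.
In $H$, the set $W_{S'}$ has no neighbor outside $W_{S'} \cup S'$.
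In $G$, its image has no neighbor outside $V(B_{S'}) \cup \psi(S')$, by Observation~\ref{obs:interface}.
This completes the induction.

Now let $p:=|V(H)|$, and suppose that some block has order more than $q_{2p+1}$.
It has a $q_{2p}$-rich hub, whose zone contains a block with context $(\emptyset,\emptyset)$ and order more than $q_{2p}$.
The statement, with $S=\emptyset$ and $W=V(H)$, gives an induced copy of $H$ in $G[X]$, a contradiction.
So all orders are at most $q_{2p+1}<16^{p+1}$.
\end{proof}

\section{From cuts to tree-decompositions}\label{sec:decomposition}

We keep $G$ and $X$ fixed, and suppose that every block has order at most $c$.
Call a vertex set \emph{light} if it has at most $120(c+1)$ vertices outside $K$, for the context $(K,A)$ of some block of $G$.
Our goal is a tree-decomposition of $G[X]$ with light bags.

Two linked blocks may be joined by many edges of $G[X]$.
We will therefore glue their decompositions along a path that visits the layers in order, rather than at a single node.

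For a block or bundle $B$ with context $(K,A)$ and activator $a$, let $U(B):=X \cap (K \cup \{a\})$.
The \emph{left half} of a block $B$ is $G[L(B) \cup C(B) \cup U(B)]$, and its \emph{right half} is $G[R(B) \cup C(B) \cup U(B)]$.
A \emph{left comb} of $B$ is a tree-decomposition of its left half with light bags, together with a path of the tree, the \emph{spine}, that has one node for each layer, in order.
We require that the bag of the spine node of layer $j$
\begin{compactitem}
\item contains $C(B) \cup U(B)$ and $X \cap \{\inp_j^-\}$, and
\item has at most $5c+4$ vertices outside $K$.
\end{compactitem}
A \emph{right comb} is defined in the same way, with the right half and $\out_j^+$.

\begin{lemma}\label{lem:comb}
Every block has a left comb and a right comb.
\end{lemma}

\begin{proof}
For a single cell, one bag suffices for each half.
Let $B$ be a block with layers $[k]$, where $k \geq 2$, context $(K,A)$, and activator $a$.
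By induction, fix both combs of every child of $B$.
We first build a tree-decomposition of $G[X_B \cup U(B)]$.

\medskip
\textbf{Tiles.}
The new bags will be assembled from the following sets, which we call \emph{tiles}.
We regard tiles with different names as distinct, even if they are equal as sets.
\begin{compactitem}
\item Each own cell $z$ of $B$ gives the tile $X \cap z$, also denoted by $z$.
\item Each bundle $D$ of $B$ gives its \emph{center} $\kappa(D):=C(D) \cup U(D)$.
\item Each bundle $D$ of $B$ and layer $j$ of $D$ give two \emph{spine tiles} $\lambda_j(D)$ and $\rho_j(D)$.
They are the bags of the spine node of layer $j$ in the left and right combs of the block of $D$ having this layer.
\end{compactitem}
The context of a child has at most one vertex outside $K$.
Hence every tile has at most $5c+5$ vertices outside $K$.

\medskip
\textbf{The tree.}
We define a tree $T$, each node of which \emph{holds} some tiles.
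Throughout, tiles whose indices are out of range are omitted.
To \emph{attach the ladder of $(D,D')$} to a node $\nu$ is to attach to $\nu$, by one end, a new path with one node for each layer $j$ of $D$ or $D'$, in order.
The node for $j$ holds all the tiles of $\nu$, together with
\[\rho_{j-1}(D),\quad \rho_j(D),\quad \lambda_{j-1}(D'),\quad \lambda_j(D').\]

Start with the \emph{main path} $b_k,\ldots,b_1,b'_1,\ldots,b'_k$.
The node $b_i$ holds $\kappa(Q_{i+1})$, $\kappa(Q_i)$, and $\inp_i$.
The node $b'_i$ holds $\kappa(P_i)$, $\kappa(P_{i+1})$, and $\out_i$.
Attach the ladder of $(Q_{i+1},Q_i)$ to $b_i$ for every $i\in[k]$, and the ladder of $(P_k,P_{k+1})$ to $b'_k$.
As $Q_{k+1}$ and $P_{k+1}$ do not exist, the two extreme ladders have one node each.

Next consider a stage $i \in [k-1]$.
Let $Y^+$ and $Z^+$ be the first and last bundles of $\Gamma_i^+$, and let $Y^-$ and $Z^-$ be those of $\Gamma_i^-$.
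For $j \in [i,k]$, define two sets of tiles:
\[\mathcal E_j:=\{\rho_j(P_i),\ g_{i,j},\ \lambda_j(Y^+),\ \lambda_j(Y^-)\},\qquad
\bar{\mathcal E}_j:=\{\rho_j(Z^+),\ \rho_j(Z^-),\ \bar g_{i,j},\ \lambda_j(P_{i+1})\}.\]
Attach to $b'_i$, by one end, a path with a node $\nu(D)$ for each bundle $D$ of $\Gamma_i^+$, in order, followed by a node $\nu(D)$ for each bundle $D$ of $\Gamma_i^-$, in order.
The node $\nu(D)$ holds
\begin{compactitem}
\item the three tiles of $b'_i$, the tiles $x_i,y_i$, and the centers of $Y^+,Z^+,Y^-,Z^-$,
\item $\kappa(D)$, and also $\kappa(D')$ if a bundle $D'$ immediately precedes $D$ in its route,
\item $\mathcal E_{j-1} \cup \mathcal E_j$ if $D$ is in the zone of $g_{i,j}^-$, and $\bar{\mathcal E}_{j-1} \cup \bar{\mathcal E}_j$ if $D$ is in the zone of $\bar g_{i,j}^+$.
\end{compactitem}
Whenever $D'$ exists, attach the ladder of $(D',D)$ to $\nu(D)$.
This completes $T$.
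Each node holds at most $9+2+8+4=23$ tiles.

\medskip
\textbf{Two properties of $T$.}
First, \emph{the nodes holding any given tile form a non-empty subtree.}
For a tile of $\mathcal E_j$ or $\bar{\mathcal E}_j$, they are the nodes $\nu(D)$ for $D$ in at most two consecutive zones, together with their ladders.
Any other spine tile is held by at most two consecutive nodes of a single ladder.
Each remaining tile is held by a subpath of the main path, or of the path of a stage, and by everything attached to this subpath away from the main path.

Second, \emph{each of the following pairs of tiles is held by a common node.}
\begin{compactenum}[(a)]
\item Two consecutive spine tiles of a comb.
\item A spine tile and the center of its bundle.
\item An own cell $z$ and $\kappa(D)$, whenever $z$ meets $U(D)$.
\item The cell $x_i$ and a guard of stage $i$.
\item The two tiles at the ends of a link of $B$ that is not inside a child.
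Here the input and output of a bundle $D$ on layer $j$ are represented by $\lambda_j(D)$ and $\rho_j(D)$.
\end{compactenum}
Items (a), (b), and (d) can be read off the definition.
In (c), either $z$ is $x_i$ or $y_i$ and $D$ is in stage $i$, or $z$ is a guard and $D$ is in the zone of its sentinel; in both cases $\nu(D)$ holds both tiles.
In (e), the links leaving an input of $B$, entering $\out_k$, or joining consecutive bundles of a route or of $Q_k,\ldots,Q_1$ are covered by ladders.
The links incident with $x_i$ are covered by $\nu(Y^+)$, which holds $x_i$, $y_i$, $\out_i$, and $\rho_i(P_i)$.
Every other link joins two tiles of the same set $\mathcal E_j$ or $\bar{\mathcal E}_j$.

\medskip
\textbf{The bags.}
The bag of a node of $T$ is the union of the tiles that it holds with $C(B) \cup U(B)$.
It has at most $23(5c+5)+c+1 \leq 120(c+1)$ vertices outside $K$, so it is light.
Now take each comb of each child and delete its spine.
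Each remaining subtree was attached to one spine node, with bag $\beta$ say.
Attach it instead, with its bags unchanged, to a node of $T$ holding the tile $\beta$.

Let us check that this is a tree-decomposition of $G[X_B \cup U(B)]$.
Every bag of a comb of a child $B'$ is kept or is contained in a new bag.
As there is no edge between $L(B')$ and $R(B')$, all the vertices and edges of $G[X_{B'} \cup U(B')]$ are covered.
By Observation~\ref{obs:interface}, any other edge is a link as in (e), or joins $x_i^-$ to a guard, or lies within $U(B) \cup z$ for an own cell $z$.
These edges are covered too.

We turn to the nodes whose bags contain a given vertex $v$, and first consider those in $T$.
If $v \in C(B) \cup U(B)$, they are all the nodes of $T$.
Otherwise, by the first property, it is enough to connect the tiles containing $v$ through pairs of such tiles that are held by a common node.
If $v$ is in an own cell $z$, these tiles are $z$, and the centers and spine tiles of the bundles $D$ with $v \in U(D)$; we use (b) and (c).
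If $v \in C(D)$ for a bundle $D$ of $B$, they are $\kappa(D)$ and some spine tiles of $D$; we use (b).
Otherwise $v$ occurs in only one comb, where the spine tiles containing it are consecutive; we use (a).

Finally, suppose that $v$ occurs in a reattached subtree, coming from a comb of a child $B'$ and a spine bag $\beta$.
If $v \in \beta$, then its occurrences in the subtree are connected to the node of attachment, whose bag contains $v$.
If $v \notin \beta$, then $v \notin C(B') \cup U(B')$, so $v$ occurs in no other comb, and nowhere else in this one.
It is not in $C(B)$ either, because $C(B) \cap V(B') \subseteq C(B')$.
So $v$ occurs only in this subtree.

\medskip
\textbf{The two combs.}
Backbone bundles have context $(\emptyset,\emptyset)$, activator $a$, and order at most $2c$.
A bag of the main path thus has at most $2\cdot 2c+3+c+1=5c+4$ vertices outside $K$, the four terms counting the cuts of two bundles, one cell, $C(B)$, and $a$.
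Restricting all the bags to the left half of $B$ gives a left comb with spine $b_1,\ldots,b_k$.
Restricting them to the right half gives a right comb with spine $b'_1,\ldots,b'_k$.
\end{proof}

It remains to put the blocks $B_0,\ldots,B_M$ together.

\begin{lemma}\label{lem:main}
Let $H \in \mathcal H_t$, and let $w:=120(16^{|V(H)|+1}+1)$.
Every $H$-free graph of $\mathcal C_t$ has a tree-decomposition in which each bag
\begin{compactitem}
\item has at most $w+t$ vertices, if $t$ is finite, and
\item is the union of a clique and at most $w$ vertices, if $t=\infty$.
\end{compactitem}
\end{lemma}

\begin{proof}
Write the graph as $G[X]$ with $G=G_t(\varphi)$.
By Lemma~\ref{lem:branch}, we can apply Lemma~\ref{lem:comb} with $c:=16^{|V(H)|+1}$.
Note that $U(B_r)=X \cap \{a_0\}$ for every $r$.

For $r \in [M]$, take a right comb of $B_{r-1}$ and a left comb of $B_r$.
For each layer $j$, identify their spine nodes of layer $j$.
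Give the resulting node the union of the two bags and of $X \cap (e_{r,j} \cup F_r)$, which has at most $2(5c+4)+6 \leq w$ vertices.
The two halves share no vertex except possibly $a_0$, which then lies in all the spine bags.
So we obtain a tree-decomposition $\mathcal T_r$ of the subgraph induced by these halves and by the vertices of $X$ in column $r$ and in $F_r$.
Let $\mathcal T_0$ be a left comb of $B_0$, and $\mathcal T_{M+1}$ a right comb of $B_M$.

Every vertex and edge of $G[X]$ is covered by some $\mathcal T_r$.
The decompositions $\mathcal T_r$ and $\mathcal T_{r+1}$ share exactly $C(B_r) \cup U(B_r)$, which lies in all their spine bags.
Non-consecutive ones share at most $a_0$.
Joining a spine node of $\mathcal T_r$ to a spine node of $\mathcal T_{r+1}$, for each $r\in[0,M]$, therefore gives a tree-decomposition of $G[X]$ with light bags.
In every context $(K,A)$ of a block, $|K| \leq t$ if $t$ is finite, and $K$ is a clique if $t=\infty$, by Observation~\ref{obs:interface}.
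\end{proof}

We can now derive the results of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:chordal}, and~\ref{thm:sparse}]
By Observation~\ref{obs:size} and Lemma~\ref{lem:reduction}, the map $\varphi \mapsto (G_t(\varphi),\theta)$ is a quasi-polynomial reduction from \textsc{3-SAT} to \MIS{} on $\mathcal C_t$.
For finite $t$, Observation~\ref{obs:sparse} and Lemma~\ref{lem:main} complete the proof of Theorem~\ref{thm:sparse}.
For $t=\infty$, Lemma~\ref{lem:main} bounds the tree-independence number of the $H$-free graphs by $w+1$, which is Theorem~\ref{thm:chordal}.
A graph of $\mathcal C_\infty$ with clique number $\omega$ is $K_{\omega+1}$-free, and $K_{\omega+1}$ is chordal.
By Lemma~\ref{lem:main}, its treewidth is less than $\omega+120(16^{\omega+2}+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Take the class $\mathcal C_3$.
Since $\tw(K_4)=3$, its $K_4$-free graphs have bounded treewidth by Theorem~\ref{thm:sparse}.
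As $\mathcal C_3$ is hereditary, Theorem~\ref{thm:K4} shows that it excludes some $K_{r,r}$ and the $r \times r$ wall as induced minors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
After removing repeated clauses, a formula with $k$ variables has $O(k^3)$ clauses.
By Observation~\ref{obs:size}, $G_t(\varphi)$ then has $n \leq 2^{\gamma \log^2 k}$ vertices, for an absolute constant $\gamma$.
Set $\delta:=1/(2\sqrt\gamma)$, so that $2^{\delta\sqrt{\log n}} \leq \sqrt k$.
An algorithm with the stated running time would solve \textsc{3-SAT} in time $2^{O(\sqrt k)}$, contradicting the ETH.
\end{proof}

\end{document}
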